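\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\PP}{\mathbf P}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Horrocks Correspondence for ACM Bundles\\ on Hypersurfaces in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Horrocks correspondence for bundles without intermediate cohomology on every smooth hypersurface of dimension at least two in characteristic two. The invariant is the first cohomology module of the Frobenius pull-back, a module over the Jacobian ring, together with its extension data. We determine exactly which data occur. We also construct two canonical spinor bundles on every such hypersurface of degree at least three. In odd degree their stable Ext groups are the graded pieces of the Jacobian ring, and Kn\"orrer's theorem extends: a bundle without intermediate cohomology is a sum of twists of the trivial bundle and of the spinor bundles exactly when its module is free.
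\end{abstract}

\section*{Introduction}

Horrocks \cite{Ho} classified vector bundles on $\PP^n$, up to line bundle summands, by their intermediate cohomology modules and certain extension classes among these modules. On other varieties such invariants miss the ACM bundles, that is, the bundles whose intermediate cohomology vanishes. On a smooth quadric there are few of these. By Kn\"orrer's theorem (\cite{Kn}, and \cite{BEH} in all characteristics), the indecomposable ones are the twists of $\sO$ and of the spinor bundles. Ottaviani \cite{Ot} used spinor bundles to give a splitting criterion on quadrics, and Malaspina and Rao \cite{MR1} used them to establish a Horrocks correspondence on the quadric surface. In \cite{MR2} they treat smooth ACM varieties. Both papers classify bundles up to ACM summands, and the first closes its introduction by observing that any extension of the theory depends on understanding the ACM bundles.

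Smooth hypersurfaces of degree at least three and dimension at least two carry families of indecomposable ACM bundles of arbitrarily large dimension \cite{FP}. These bundles correspond to matrix factorizations of the equation \cite{Ei}, and much is known about those of small rank (see for instance \cite{BGS}, \cite{KRR}). Our aim is to classify them, in all ranks, by data of Horrocks' kind, and to find bundles that play the part of the spinor bundles. We do both in characteristic two.

Let $k$ be algebraically closed of characteristic two, and let $S=k[x_0,\dots,x_n]$ with $n\ge 3$. Let $X\subset\PP^n$ be a smooth hypersurface with equation $f$ of degree $d\ge2$, and let $F$ be the absolute Frobenius map. Write $\partial_i=\partial/\partial x_i$ and $f_i=\partial_i f$, and put
$$R=S/(f),\qquad T=S/(f,f_0,\dots,f_n).$$
The Artinian ring $T$ is the Jacobian ring of $X$. A bundle is \emph{free} if it is a sum of bundles $\sO(a)$. For an ACM bundle $E$ on $X$ we put
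$$M(E)=H^1_*(X,F^*E).$$

A \emph{Horrocks datum} consists of a graded $S$-module of finite length, with minimal free resolution $(P_\bullet,\delta_1)$, and maps $\delta_j:P_i\to P_{i-j}$ ($j\ge2$) of suitable degrees such that $\delta=\sum\delta_j$ has square zero. These maps are the extension data. The datum is \emph{of type $f$} if, up to homotopy,
$$\partial_i\delta=f_i\cdot 1\quad(0\le i\le n)\qquad\text{and}\qquad\delta=f\cdot1 .$$
The first condition says that the Atiyah class is the scalar $df$. We prove (\ref{uniqueness}, \ref{existence}, \ref{bijection})

\begin{thmA}
Every ACM bundle $E$ on $X$ determines a Horrocks datum of type $f$, up to equivalence, whose module is $M(E)(-2d)$.
\begin{enumerate}
\item If $d$ is odd, this is a bijection between isomorphism classes of ACM bundles without free summands and equivalence classes of Horrocks data of type $f$.
\item For every $d$, it is a bijection between indecomposable non-free ACM bundles, up to twist and syzygy, and indecomposable classes of Horrocks data of type $f$, up to twist.
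\end{enumerate}
\end{thmA}

The bundle can be built back from its datum, and this leads to the spinor bundles (\ref{spinor}, \ref{filtration}, \ref{knorrer}).

\begin{thmB}
Let $d\ge3$. Each of $F_*\sO_X$ and $F_*(\sO_X(1))$ has exactly one indecomposable non-free summand. Call these summands $\Sigma_0$ and $\Sigma_1$.
\begin{enumerate}
\item Every ACM bundle $E$ is a summand of a bundle with a filtration of $n+2$ steps whose quotients are sums of twists of $\sO,\Sigma_0,\Sigma_1$. The multiplicities of the spinor bundles are the graded Betti numbers of $M(E)$.
\item If $d$ is odd, then $H^i(\Sigma_0^\vee\otimes\Sigma_0(t))\cong T_{2t+id}$ for all $t$ and $0<i<\dim X$.
\item If $d$ is odd, the number of twisted spinor summands of $E$ is the rank of a maximal free summand of the $T$-module $M(E)$. The bundle $E$ is a sum of twists of $\sO,\Sigma_0,\Sigma_1$ if and only if $M(E)$ is free.
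\end{enumerate}
\end{thmB}

On an even-dimensional quadric $T=k$, every module is free, and the same argument gives back Kn\"orrer's theorem.

Everything rests on one identity. If a square matrix $D$ satisfies $D^2=f$, and $D^{(2)}$ is obtained by squaring its entries, then $(D^{(2)}+f)^2=0$. Adding a scalar changes no commutator, so the equation $f$ disappears while all morphisms are kept.

Several ingredients come from earlier work. Matrices with $D^2=f$ in characteristic two are the ungraded matrix factorizations of Amorim and Cho \cite{AC}. We use the theory of differential modules from \cite{ABI} and \cite{BE}. Our existence theorem is a homotopy version of Cartier descent \cite{Ka}, proved by the averaging argument of Higman's criterion \cite{Hi}. Langer \cite{La} and Achinger \cite{Ac} found the spinor bundles of a quadric inside Frobenius push-forwards, and \cite{Pi} studies ACM bundles obtained from Frobenius on other varieties. The fact that $M(E)=0$ forces $E$ to be free follows from a theorem of Avramov and Miller \cite{AM}. It is known that $F_*R$ generates the derived category of a complete intersection \cite{BILMP}. Theorem B(1) is an explicit form of this, with a number of steps independent of $d$; the bounds of \cite{BFK} in characteristic zero grow with the Loewy length of $T$.

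Our method is confined to characteristic two. We prove nothing in other characteristics, and we obtain no new bound toward the conjecture of \cite{BGS} on the ranks of ACM bundles. The last section contains examples.

\section{Horrocks data}

All modules are graded and finitely generated, and $\fm=(x_0,\dots,x_n)$. Since the characteristic is two, the commutator of two operators is $[a,b]=ab+ba$.

\begin{definition}
A \emph{differential module} is a free $S$-module $L$ with an endomorphism $\delta$ of degree $d$ such that $\delta^2=0$. Its homology is $H(L)=\ker\delta/\im\delta$. It is \emph{minimal} if $\delta L\subset\fm L$, and \emph{contractible} if $[\delta,c]=1$ for some endomorphism $c$. Two differential modules are \emph{equivalent} if they become isomorphic after adding contractible ones.
\end{definition}

Differential modules are graded modules over $S[z]/(z^2)$, so the Krull--Schmidt theorem holds for them. A minimal one has no non-zero contractible summand. Hence equivalent minimal ones are isomorphic. An equivalence class is \emph{indecomposable} if it contains an indecomposable module that is not contractible.

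If $H(L)$ has finite length, then $\ker\delta$ sheafifies to a vector bundle $Z$ on $\PP^n$, with an exact sequence
$$0\to Z\to \widetilde L\to Z(d)\to0 .$$
Thus $H^i_*(Z)=H(L)(id)$ for $0<i<n$. We are therefore dealing with bundles on projective space whose Horrocks invariants are periodic.

\begin{lemma}\label{qis}
If $H(L)=0$, then $L$ is contractible. If a morphism $L\to L_1$ induces an isomorphism on homology, then $L$ and $L_1$ are equivalent.
\end{lemma}
\begin{proof}
If $H(L)=0$, then $\ker\delta$ is a first syzygy of its own twist, so it is free by the syzygy theorem. The surjection $\delta:L\to(\ker\delta)(d)$ then splits, and $L$ is contractible.

For the second statement, choose a contractible $C$ and a morphism $C\to L_1$ such that $L\oplus C\to L_1$ is onto. A free $S[z]/(z^2)$-module will do. The kernel $K$ is $S$-free and has no homology, so $[\delta,c]=1$ on $K$ for some $c$. If $r$ is an $S$-linear retraction onto $K$, then $[\delta,cr]$ is a retraction that commutes with $\delta$. Hence $L\oplus C\cong L_1\oplus K$.
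\end{proof}

\begin{lemma}\label{perturb}
Let $P=\bigoplus_{i\ge0}P_i$ be a finite sum, and let $\delta=\delta_1+\delta_2+\cdots$ satisfy $\delta_jP_i\subset P_{i-j}$ and $\delta^2=0$. If $H_i(P,\delta_1)=0$ for $i\ge2$, there is an exact sequence
$$0\to H_0(P,\delta_1)\to H(P,\delta)\to H_1(P,\delta_1)\to0 .$$
\end{lemma}
\begin{proof}
Suppose that $v\in P_{\le i}$, $i\ge2$, and $\delta v\in P_{\le i-2}$. The component of $v$ in $P_i$ is a $\delta_1$-cycle, so it equals $\delta_1w$ for some $w\in P_{i+1}$. Then $v+\delta w$ lies in $P_{\le i-1}$ and has the same image as $v$. It follows that every class is represented in $P_{\le1}$, that every boundary in $P_{\le1}$ comes from $P_{\le2}$, and that every boundary in $P_0$ comes from $P_{\le1}$. This gives the sequence.
\end{proof}

\begin{definition}
Let $N$ have finite length and minimal free resolution $(P_\bullet,\delta_1)$. A \emph{Horrocks datum} on $N$ is a differential module
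$$P=\bigoplus_{i=0}^{n+1}P_i(id),\qquad\delta=\delta_1+\delta_2+\dots+\delta_{n+1},\qquad\delta_jP_i\subset P_{i-j}.$$
\end{definition}

By Lemma \ref{perturb}, $H(P)=N$. The first extension datum, $\delta_2$, defines a class in $\Ext^2_S(N,N)_{-d}$. Conversely, let $L$ be a differential module with homology of finite length. Brown and Erman \cite[Theorem 3.2]{BE} show that there are a Horrocks datum $P$ on $H(L)$ and a morphism $P\to L$ that induces an isomorphism on homology. With Lemma \ref{qis} this gives:

\begin{proposition}\label{datum}
Every differential module with homology of finite length is equivalent to a Horrocks datum on its homology.\qed
\end{proposition}

\begin{definition}\label{typef}
A differential module $L$ is \emph{of type $f$} if there are $k$-linear operators $\nabla_0,\dots,\nabla_n$ of degree $-1$ on $L$, and an $S$-linear operator $h$ of degree $0$, such that
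$$[\nabla_i,s]=\partial_is\quad(s\in S),\qquad[\nabla_i,\delta]=f_i,\qquad[h,\delta]=\delta+f .$$
\end{definition}

The $\nabla_i$ are not required to commute. In a homogeneous basis we can write $\nabla_i=\partial_i+h_i$ with $h_i$ an $S$-linear map. The conditions then become the linear equations
$$[h_i,\delta]=\partial_i\delta+f_i,\qquad[h,\delta]=\delta+f,$$
where $\partial_i\delta$ is the entrywise derivative.

\begin{lemma}\label{invariance}
Being of type $f$ passes to sums and summands, and depends only on the equivalence class. If $L$ is of type $f$, then $H(L)$ is a $T$-module.
\end{lemma}
\begin{proof}
For a summand, compose the operators with the inclusion and the projection. The right-hand sides of the linear equations above commute with $\delta$. If $[\delta,c]=1$, then every $g$ that commutes with $\delta$ equals $[cg,\delta]$. So contractible modules are of type $f$, and the first assertion follows. If $\delta v=0$, then $f_iv=\delta\nabla_iv$ and $fv=\delta hv$.
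\end{proof}

\section{The differential module of an ACM bundle}

We recall the results of \cite{Ei}. A matrix factorization is a pair of maps of free $S$-modules
$$A:V_1\to V_0,\qquad B:V_0(-d)\to V_1,$$
both of whose composites are multiplication by $f$. It is the sum of a reduced factorization, with entries in $\fm$, and of twists of $(1,f)$ and $(f,1)$. The rule $H^0_*(E)=\coker A$ is a bijection between isomorphism classes of reduced factorizations and of ACM bundles without free summands. Homotopy classes of morphisms correspond to stable homomorphisms, that is, homomorphisms modulo those that factor through free bundles.

The \emph{syzygy} $E^\sigma$ of such a bundle is defined by $H^0_*(E^\sigma)=\coker B$. We have $(E^\sigma)^\sigma=E(-d)$, so $E^\sigma$ is indecomposable when $E$ is.

Let $S'=k[x_0^2,\dots,x_n^2]\subset S$. The ring $S$ is free over $S'$ on the monomials $x_I=\prod_{i\in I}x_i$, for $I\subset\{0,\dots,n\}$. Squaring is a ring isomorphism $S\to S'$. It turns an $S$-module $V$ into an $S'$-module $V'$ with all degrees doubled, and $S\otimes_{S'}V'=F^*V$. It turns a matrix $A$ into the matrix $A^{(2)}$ of squares. It also twists the action of $k$, which does not affect dimensions and which we ignore.

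\begin{definition}
A \emph{root} is a free $S'$-module $W$ with an endomorphism $D$ of degree $d$ such that $D^2=f^2$. Its differential module is
$$L(W)=S\otimes_{S'}W,\qquad\delta=1\otimes D+f\otimes1 .$$
\end{definition}

Indeed $\delta^2=f^2+f^2=0$. Roots are graded modules over $S'[z]/(z^2+f^2)$, so they satisfy the Krull--Schmidt theorem. Contractible roots are defined as before. The cokernel of $D$ is a module over $R'=S'/(f^2)$. It is free if $W$ is contractible, because the identity of the matrix factorization $(D,D)$ of $f^2$ is then null-homotopic.

A matrix factorization gives the root
$$W(A,B)=V_0'\oplus V_1'(d),\qquad D=\begin{bmatrix}0&A^{(2)}\\B^{(2)}&0\end{bmatrix}.$$
The factorizations $(1,f)$ and $(f,1)$ give contractible roots. For an ACM bundle $E$, let $W(E)$ be the root of the reduced factorization of its non-free part, and put $L(E)=L(W(E))$. Explicitly,
$$L(E)=F^*V_0\oplus (F^*V_1)(d),\qquad\delta=\begin{bmatrix}f&A^{(2)}\\B^{(2)}&f\end{bmatrix}.$$
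If $E$ has no free summands, then
\begin{equation}\label{twists}
\begin{gathered}
W(E(1))=W(E)(2),\qquad W(E^\sigma)=W(E)(-d),\\
\coker D=H^0_*(E)'\oplus H^0_*(E^\sigma)'(d).
\end{gathered}
\end{equation}

\begin{proposition}\label{homology}
The differential module $L(E)$ is minimal and of type $f$, and $H(L(E))\cong M(E)(-2d)$. In particular, $M(E)$ is a $T$-module.
\end{proposition}
\begin{proof}
Minimality is clear. The derivations $\partial_i$ are $S'$-linear, so we may take $\nabla_i=\partial_i\otimes1$. For $h$ take the projection onto $F^*V_0$.

We may assume that $E$ has no free summands. A pair $(u,v)$ is a cycle when $fu=A^{(2)}v$ and $B^{(2)}u=fv$, and each of these equations implies the other. Projection to $u$ therefore identifies the cycles with $\{u:B^{(2)}u\equiv0\bmod f\}$, and the boundaries with $fF^*V_0+\im A^{(2)}$. So $H(L(E))$ is the middle homology of
$$F^*V_1\otimes R\xrightarrow{A^{(2)}}F^*V_0\otimes R\xrightarrow{B^{(2)}}(F^*V_1)(2d)\otimes R .$$
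The associated complex on $X$ is the Frobenius pull-back of an exact, locally split complex of bundles. It is therefore exact, and the kernel of its first map is $(F^*E)(-2d)$. Since $H^0_*(\sO_X)=R$ and $H^1_*(\sO_X)=0$, the middle homology is $H^1_*(F^*E)(-2d)$.
\end{proof}

The first part of the next statement also follows from \cite{AM}. The second extends Horrocks' isomorphism criterion to arbitrary bundles on $X$.

\begin{corollary}\label{criterion}
\begin{enumerate}
\item An ACM bundle $E$ with $M(E)=0$ is free.
\item Let $\dim X\ge3$, and let $\phi:E\to E_1$ be a map of vector bundles without free summands. If $H^i_*(\phi)$ and $H^i_*(F^*\phi)$ are bijective for $0<i<\dim X$, then $\phi$ is an isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), $L(E)$ is minimal, and it is contractible by Lemma \ref{qis}. So it is zero.

For (2), add a free bundle $\mathcal V$ to obtain a sequence
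$$0\to K\to E\oplus\mathcal V\to E_1\to0$$
that is exact on $H^0_*$. The hypotheses show that $K$ is ACM and that $H^2_*(F^*K)=0$. The non-free part of $K$ is the syzygy of an ACM bundle $K_1$ without free summands, and $M(K_1)\cong H^2_*(F^*K)=0$. Hence $K$ is free.

The connecting map $H^{n-2}_*(E_1)\to H^{n-1}_*(K)$ vanishes, so the sequence splits by Serre duality. Thus $\phi$ is invertible modulo maps that factor through free bundles. Endomorphisms of $E$ or $E_1$ of that kind lie in the radical, so $\phi$ is invertible.
\end{proof}

The next lemma recognizes the roots that come from bundles.

\begin{lemma}\label{parity}
If $d$ is odd, $(A,B)\mapsto W(A,B)$ is an equivalence from matrix factorizations to roots, compatible with homotopies. If $d$ is even, a root with an endomorphism $h$ of degree $0$ such that $[h,D]=D$ has the form $W(A,B)\oplus W(A_1,B_1)(1)$.
\end{lemma}
\begin{proof}
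Since $S'$ lives in even degrees, $W=W_{\rm even}\oplus W_{\rm odd}$ as an $S'$-module. If $d$ is odd, morphisms preserve the two summands, while $D$ and homotopies exchange them. This is the first assertion.

If $d$ is even, $D$ and $h$ preserve the two summands, so after a twist we may assume $W=W_{\rm even}$. Decompose $W=\bigoplus_{\lambda\in k}W_\lambda$ into generalized eigenspaces of $h$. These are graded summands, hence free. From $hD=D(h+1)$ we get $DW_\lambda\subset W_{\lambda+1}$. Choose one element in each pair $\{\lambda,\lambda+1\}$. The sum of the chosen eigenspaces and the sum of the others are exchanged by $D$.
\end{proof}

\section{Invariants of an ACM bundle}

By Propositions \ref{datum} and \ref{homology} and Lemma \ref{invariance}, an ACM bundle $E$ determines an equivalence class of Horrocks data of type $f$ on $M(E)(-2d)$, namely the class of $L(E)$.

\begin{lemma}\label{descent}
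\begin{enumerate}
\item If $L(W)\cong L(W_1)$, then $W\cong W_1$.
\item If $W$ is indecomposable, so is $L(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A differential module $L$ gives a root $U(L)$: it is $L$ viewed over $S'$, with $D=\delta+f$. Using the basis $x_I$ we find
\begin{equation}\label{restrict}
U(L(W))=\bigoplus_I W(-|I|).
\end{equation}
No non-zero root is isomorphic to a proper twist of itself. So the split Grothendieck group of roots is a free module over $\mathbb Z[t,t^{-1}]$, where $t$ acts by twisting by $-1$. In it, the class of (\ref{restrict}) is $(1+t)^{n+1}[W]$, and this determines $W$. This proves (1).

Let $\Lambda$ be the graded ring of endomorphisms of $W$, of all degrees, that commute with $D$. An $S$-linear map commutes with $\delta$ exactly when it commutes with $1\otimes D$. The corresponding ring for $L(W)$ is therefore $S\otimes_{S'}\Lambda$. Its reduction modulo $\fm$ is a graded quotient of $\Lambda$, so the part of degree zero of this reduction is a quotient of the local ring $\Lambda_0$. If $e$ is an idempotent of degree zero, it follows that $e$ or $1-e$ lies in $\fm(S\otimes\Lambda)$. That idempotent maps $L(W)$ into $\fm L(W)$, so it vanishes by Nakayama's lemma.
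\end{proof}

\begin{theorem}[Uniqueness]\label{uniqueness}
Let $E$ and $E_1$ be ACM bundles without free summands whose Horrocks data are equivalent. If $d$ is odd, then $E\cong E_1$. If $d$ is even, then
$$E\oplus E^\sigma(d/2)\cong E_1\oplus E_1^\sigma(d/2).$$
\end{theorem}
\begin{proof}
The modules $L(E)$ and $L(E_1)$ are minimal and equivalent, hence isomorphic. So $W(E)\cong W(E_1)$ by Lemma \ref{descent}. For odd $d$ apply Lemma \ref{parity}. For even $d$ compare the cokernels of $D$, using (\ref{twists}).
\end{proof}

The ambiguity in even degree cannot be removed, since $E$ and $E^\sigma(d/2)$ have the same root.

\begin{theorem}[Existence]\label{existence}
Let $L$ be a differential module of type $f$. If $d$ is odd, $L$ is equivalent to $L(E)$ for some ACM bundle $E$. If $d$ is even, it is equivalent to $L(E)\oplus L(E_1)(1)$ for some ACM bundles $E$ and $E_1$.
\end{theorem}
\begin{proof}
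Put $D=\delta+f$. The operators $\nabla_i$ are $S'$-linear, and $[\nabla_i,D]=f_i+f_i=0$. So $\nabla=\nabla_0\nabla_1\cdots\nabla_n$ is an $S'$-linear operator of degree $-n-1$ that commutes with $D$. Consider the element
\begin{equation}\label{omega}
\omega=\prod_{i=0}^n(x_i\otimes1+1\otimes x_i)=\sum_Ix_I\otimes x_{I^c}\in S\otimes_{S'}S,
\end{equation}
where $I^c$ is the complement of $I$. Each factor has square zero, so $(s\otimes1)\omega=(1\otimes s)\omega$ for all $s\in S$. It follows that the map
$$\rho:L\to S\otimes_{S'}U(L),\qquad\rho(v)=\sum_Ix_I\otimes\nabla(x_{I^c}v),$$
is $S$-linear. It has degree zero and commutes with $D$. Hence it is a morphism of differential modules $L\to L(U(L))$.

Multiplication $\mu:L(U(L))\to L$ is also a morphism. Since $[x_j,\nabla_i]$ is $1$ for $i=j$ and $0$ otherwise,
$$\mu\rho=\sum_Ix_I\nabla x_{I^c}=[x_0,[x_1,\dots[x_n,\nabla_0\cdots\nabla_n]\dots]]=1 .$$
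Thus $L$ is a summand of $L(U(L))$. Decompose $U(L)$ into indecomposable roots. Their differential modules are indecomposable by Lemma \ref{descent}. The Krull--Schmidt theorem now gives $L\cong L(W)$ for a summand $W$ of $U(L)$.

Write the operator $h$ of Definition \ref{typef} as $\sum_Ix_I\otimes h_I$, with $h_I\in\End_{S'}(W)$. The equation $[h,1\otimes D]=1\otimes D$ gives $[h_\emptyset,D]=D$. Apply Lemma \ref{parity} and discard the summands coming from $(1,f)$ and $(f,1)$, which are contractible.
\end{proof}

\begin{corollary}\label{bijection}
Theorem A holds.
\end{corollary}
\begin{proof}
Part (1) is contained in the two theorems. For (2), we first check that $L(E)$ is indecomposable when $E$ is indecomposable and not free. The indecomposable summands of $L(E)$ are minimal and of type $f$. By Theorem \ref{existence} they are twists of modules $L(E_j)$, with $E_j$ non-zero and without free summands. By Lemma \ref{descent}, $W(E)$ is the sum of the corresponding twists of the $W(E_j)$. Each of these contributes at least two summands to $\coker D$, which has exactly two by (\ref{twists}). So there is only one $E_j$.

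By (\ref{twists}), the map in (2) is now well defined, and it is onto by Theorem \ref{existence}. If $L(E)\cong L(E_1)(a)$, then $W(E)\cong W(E_1)(a)$. Comparing cokernels shows that $E$ is a twist of $E_1$ or of $E_1^\sigma$.
\end{proof}

\section{The spinor bundles of a hypersurface}

There is one evident root,
$$G=(S,\ \text{multiplication by } f).$$
Its cokernel is $R$, viewed as an $R'$-module. The even part of $R(a)$ is $H^0_*(F_*(\sO_X(a)))'$. The bundles $F_*(\sO_X(a))$ are ACM, and each is a twist of $F_*\sO_X$ or of $F_*(\sO_X(1))$.

For roots $W$ and $W_1$, let $\langle W,W_1\rangle$ be the homology of $\Hom_{S'}(W,W_1)$ under $\phi\mapsto D\phi+\phi D$. It consists of the homotopy classes of maps of all degrees.

We will sometimes assume the condition
\begin{equation}\tag{$*$}
d\text{ is odd,}\quad\text{or}\quad d=2\text{ and }n\text{ is odd.}
\end{equation}
Then $f\in(f_0,\dots,f_n)$. In the first case this is Euler's formula. In the second, the polar form is alternating with radical of dimension at most one, hence non-degenerate. So under $(*)$ the $f_i$ form a regular sequence, and $T$ is an Artinian complete intersection.

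\begin{proposition}\label{end}
\begin{enumerate}
\item Under $(*)$, multiplication by elements of $S$ gives an isomorphism of graded rings $T\cong\langle G,G\rangle$. Moreover, $H(L(G))$ is the free $T$-module generated by the element $\omega$ of (\ref{omega}).
\item In general, the stable endomorphism ring of the $R'$-module $R$ fits into an exact sequence
$$0\to T\to\underline{\End}_{R'}(R)\to H_1\to0 .$$
Here $H_1$ is the first Koszul homology of $f_0,\dots,f_n,f$, where the generators mapping to the $f_i$ have degree $-1$ and the generator mapping to $f$ has degree $0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $\sD=\End_{S'}(S)$ is a free left $S$-module on the operators $\partial_I=\prod_{i\in I}\partial_i$, because the matrix $(\partial_Ix_K)$ is unitriangular. By the Leibniz rule,
$$[f,\partial_I]=\sum_{\emptyset\ne K\subset I}(\partial_Kf)\,\partial_{I\setminus K}.$$
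The terms with $|K|=1$ form the Koszul differential of $f_0,\dots,f_n$. The other terms lower $|I|$ by at least two. Under $(*)$, Lemma \ref{perturb} therefore gives $\langle G,G\rangle=T$.

Put $\partial=\partial_0\cdots\partial_n$. The pairing $(a,b)\mapsto\partial(ab)\in S'$ is perfect, with dual bases $x_I$ and $x_{I^c}$. So $a\otimes b\mapsto a\circ\partial\circ b$ is an isomorphism $S\otimes_{S'}S\to\sD(-n-1)$. It carries $\delta$ to $[f,-]$ and $\omega$ to $1$. This proves (1).

The $R'$-module $R$ has the matrix factorization $(f,f)$. An endomorphism of this factorization is a pair $(\alpha,\beta)$ in $\sD$ with $\alpha f=f\beta$. The null-homotopic pairs are those of the form $(fs+tf,\ sf+ft)$. Put $\gamma=\alpha+\beta$ and
$$\Delta(\alpha,\gamma)=([f,\alpha]+f\gamma,\ [f,\gamma]).$$
The condition $\alpha f=f\beta$ says that the first component vanishes. The second then vanishes too, because $[f,[f,\alpha]]=0$. In these coordinates the null-homotopic pairs are the elements $\Delta(t,s+t)$. So $\underline{\End}_{R'}(R)$ is the homology of $\Delta$. The leading part of $\Delta$ is the Koszul differential of $f_0,\dots,f_n,f$, and these $n+2$ forms generate an ideal of depth $n+1$. Their Koszul homology vanishes above degree one, so Lemma \ref{perturb} applies again.
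\end{proof}

\begin{theorem}\label{spinor}
Let $d\ge3$. Each of $F_*\sO_X$ and $F_*(\sO_X(1))$ is the sum of a free bundle and one indecomposable non-free bundle, denoted $\Sigma_0$ and $\Sigma_1$ respectively. If $d$ is odd, then $\Sigma_1$ is a twist of $\Sigma_0^\sigma$, both modules $M(\Sigma_j)$ are free of rank one over $T$, and
$$H^i(\Sigma_0^\vee\otimes\Sigma_0(t))\cong T_{2t+id}\qquad(0<i<\dim X).$$
\end{theorem}
\begin{proof}
Since $d\ge3$, there are no Koszul boundaries of degree zero in Proposition \ref{end}(2). So the part of $H_1$ of degree zero is the space of linear vector fields $v=\sum\ell_i\partial_i$ with $v(f)\in kf$. Modulo the Euler field $\pi=\sum x_i\partial_i$, this space embeds in the space of vector fields on $X$. The latter is zero for every smooth hypersurface of degree at least three and dimension at least two \cite[\S11.5]{KS}.

Hence $1$ and $\pi$ form a basis of $\underline{\End}_{R'}(R)_0$. Now $\pi$ is the projection of $R$ onto its odd part. So the even and the odd part of $R$ each have a one-dimensional space of stable endomorphisms of degree zero. This proves the first assertion.

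Let $d$ be odd. By Lemma \ref{parity}, $G$ is the sum of $W(\Sigma_0)$ and a contractible root. The odd part of its cokernel identifies $\Sigma_1$ with a twist of $\Sigma_0^\sigma$. The statement on $M(\Sigma_j)$ follows from Propositions \ref{homology} and \ref{end}.

For $0<i<\dim X$, dimension shifting identifies $H^i(\Sigma_0^\vee\otimes\Sigma_0(t))$ with the stable homomorphisms from the $i$-th syzygy of $\Sigma_0$ to $\Sigma_0(t)$. By (\ref{twists}) and Lemma \ref{parity}, this space is $\langle G(-id),G(2t)\rangle_0=T_{2t+id}$.
\end{proof}

We call $\Sigma_0$ and $\Sigma_1$ the \emph{spinor bundles} of $X$. By the projection formula, Corollary \ref{criterion}(1) now takes the form of Ottaviani's criterion: an ACM bundle $E$ is free if and only if $H^1_*(E\otimes\Sigma_j)=0$ for $j=0,1$.

Horrocks builds a bundle from a free resolution of its cohomology. Here is the corresponding construction on $X$.

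\begin{theorem}\label{filtration}
Let $E$ be an ACM bundle without free summands, and let $P_\bullet$ be the minimal free resolution of the $S$-module $M(E)(-2d)$. There is a bundle $\mathcal G$ with a filtration
$$0=\mathcal G_{-1}\subset\mathcal G_0\subset\dots\subset\mathcal G_{n+1}=\mathcal G,\qquad\mathcal G_i/\mathcal G_{i-1}\cong F_*\big(\widetilde P_i(id)|_X\big).$$
The bundle $\mathcal G$ is the sum of a free bundle, of $2^n$ twists of $E^\sigma$, and of $2^n$ twists of $E$, one of which is $E$ itself.
\end{theorem}
\begin{proof}
Let $P$ be a Horrocks datum of $E$. Since $L(E)$ is minimal, $P\cong L(E)\oplus C$ with $C$ contractible. On the root $U(P)$, the operator $D=\delta+f$ preserves the submodules $P_{\le i}$ and acts as $f$ on the successive quotients. Since $f$ is injective, $\coker D$ has a filtration with quotients $P_i(id)\otimes R$.

On the other hand, (\ref{twists}) and (\ref{restrict}) show that $\coker D$ is the sum of a free $R'$-module and of
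$$\bigoplus_I\big(H^0_*(E)'\oplus H^0_*(E^\sigma)'(d)\big)(-|I|).$$
Let $\mathcal G$ be the bundle that corresponds to the even part of $\coker D$. There are $2^n$ subsets $I$ of each parity, and the empty set gives $E$.
\end{proof}

\begin{proposition}\label{represent}
Assume $(*)$, and write $H(W)$ for $H(L(W))$. For every root $W$, the natural maps
$$\langle G,W\rangle\to\Hom_T(H(G),H(W)),\qquad\langle W,G\rangle\to\Hom_T(H(W),H(G))$$
are bijective. The root $G$ has a unique indecomposable non-contractible summand $G^\circ$. If $H(W)$ has a non-zero free summand over $T$, then a twist of $G^\circ$ is a summand of $W$.
\end{proposition}
\begin{proof}
The identity $[\partial_i\otimes1,\delta]=f_i$ shows that $H(W)$ is a $T$-module. Call $W$ good if both maps are bijective. Contractible roots are good, and so are twists, sums and summands of good roots. The root $G$ is good by Proposition \ref{end}(1) and the identity $(1\otimes s)\omega=(s\otimes1)\omega$.

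An extension $0\to W_1\to W\to W_2\to0$ of roots splits over $S'$. The off-diagonal block of $D$ is a map $\epsilon:W_2\to W_1$ of degree $d$ that commutes with $D$. Each of the functors $\langle G,-\rangle$, $\langle-,G\rangle$ and $H$ turns the periodic sequence
$$\cdots\to W_1\to W\to W_2\xrightarrow{\epsilon}W_1(d)\to\cdots$$
into a long exact sequence. The module $H(G)$ is free over the self-injective ring $T$, so $\Hom_T(H(G),-)$ and $\Hom_T(-,H(G))$ are exact. By the five lemma, an extension of good roots is good.

Now let $W$ be any root, and let $P$ be a Horrocks datum equivalent to $L(W)$. The submodules $P_{\le i}$ exhibit $U(P)$ as an iterated extension of sums of twists of $G$, so $U(P)$ is good. Hence $U(L(W))$ is good. By (\ref{restrict}), $W$ is a summand of it.

Since $\langle G,G\rangle_0=k$, the root $G$ has a unique indecomposable non-contractible summand. Suppose that $H(W)$ has a non-zero free summand. The bijections give morphisms $G^\circ(a)\to W\to G^\circ(a)$ whose composite induces the identity on $H$, and is therefore homotopic to the identity. The null-homotopic endomorphisms of $G^\circ$ form a proper ideal in a local ring. So the composite is invertible.
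\end{proof}

\begin{theorem}\label{knorrer}
Let $d$ be odd and let $E$ be an ACM bundle. The number of indecomposable summands of $E$ that are twists of $\Sigma_0$ or $\Sigma_1$ equals the rank of a maximal free summand of the $T$-module $M(E)$. The bundle $E$ is a sum of twists of $\sO,\Sigma_0,\Sigma_1$ if and only if $M(E)$ is free over $T$.
\end{theorem}
\begin{proof}
Write $E=E_1\oplus E_2$, where $E_1$ is a sum of twists of $\sO,\Sigma_0,\Sigma_1$ and $E_2$ has no such summand. By Theorem \ref{spinor}, $M(E_1)$ is free, and its rank is the number of spinor summands.

We have $G^\circ=W(\Sigma_0)$, and the twists of this root are the roots of the twisted spinor bundles. By Lemma \ref{parity}, none of them is a summand of $W(E_2)$. So $M(E_2)$ has no free summand, by Proposition \ref{represent}. This proves the first assertion. If $M(E)$ is free, it follows that $M(E_2)=0$, and then $E_2=0$ by Corollary \ref{criterion}.
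\end{proof}

\section{Examples}

\begin{example}\label{ci}
Let $n+1=2m$ and $f=a_1b_1+\dots+a_mb_m$, where the $a_j$ and $b_j$ are forms of positive degree. Since $X$ is smooth, these $2m$ forms are a regular sequence. Let $E$ be the ACM bundle given by the tensor product of the factorizations $(a_j,b_j)$. Up to twist, $L(E)$ is the tensor product of the differential modules
$$\begin{bmatrix}a_jb_j&a_j^2\\b_j^2&a_jb_j\end{bmatrix},$$
a matrix familiar from \cite{ABI} and \cite{BE}. Over $k[a_j,b_j]$, the kernel of this matrix is generated by $w=(a_j,b_j)$ and its image by $a_jw$ and $b_jw$. The K\"unneth formula and flat base change give, up to twist,
$$M(E)\cong S/(a_1,\dots,a_m,b_1,\dots,b_m).$$
Over $\mathbb C$, this is the quotient of the Jacobian ring that Hodge theory attaches to the cycle $a_1=\dots=a_m=0$. For a line on a cubic surface it has length four.
\end{example}

\begin{example}
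Let $X$ be a quadric of even dimension. Then $T=k$, so every $T$-module is free. By Proposition \ref{represent} and Lemma \ref{qis}, every $W(E)$ is a sum of twists of $G^\circ$. So each indecomposable non-free ACM bundle is a twist of a summand of $F_*\sO_X\oplus F_*(\sO_X(1))$. In Proposition \ref{end}(2) we have $H_1\cong k$, so there are at most two such summands. This recovers Kn\"orrer's theorem for these quadrics.

On the quadric surface,
$$F_*\sO=\sO\oplus\sO(-1,0)\oplus\sO(0,-1)\oplus\sO(-1,-1).$$
The two spinor line bundles are exchanged by syzygy, up to twist, and share one Horrocks datum, with module $k$ up to twist. Their Frobenius pull-backs $\sO(-2,0)$ and $\sO(0,-2)$ are among the bundles with $H^1_*=k$ described in \cite{MR1}. The associated bundle $Z$ on $\PP^3$ has rank two, and $H^1_*(Z)$ and $H^2_*(Z)$ have length one. It is a twist of a null correlation bundle.
\end{example}

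\begin{example}
Let $f=x_0^3+\dots+x_n^3$. In the basis $1,x$, multiplication by $x^3$ on $k[x]$ has the matrix
$$\begin{bmatrix}0&x^4\\x^2&0\end{bmatrix}.$$
So $G$ is the root of the tensor product of the factorizations $(x_i^2,x_i)$, which is the reduced factorization attached to the residue field of $R$. Hence $\Sigma_0=F_*\sO_X$ is a twist of a high syzygy bundle of $k$, of rank $2^{n-1}$. Here $T=S/(x_0^2,\dots,x_n^2)$, and Proposition \ref{end} gives the expected exterior algebra. An ACM bundle $E$ has a twisted spinor summand exactly when $x_0x_1\cdots x_n$ acts non-trivially on $H^1_*(F^*E)$.
\end{example}

\begin{example}
In any odd degree, Theorem \ref{spinor} gives $H^1(\Sigma_0^\vee\otimes\Sigma_0)\cong T_d$. So the first order deformations of the spinor bundle correspond to those of the equation $f$ modulo changes of coordinates. On a smooth quintic threefold,
$$h^1(\Sigma_0^\vee\otimes\Sigma_0)=h^2(\Sigma_0^\vee\otimes\Sigma_0)=101,$$
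and $H^1_*(F^*\Sigma_0)$ is a cyclic module of length $4^5$.
\end{example}

\end{document}
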